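\documentclass[12pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\kk}{\overline{\Bbbk}}

\let\mod=\undefined
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Id}{Id}

\title{Derived discrete algebras over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the derived discrete algebras over an arbitrary perfect field, both up to Morita equivalence and up to derived equivalence. Outside Dynkin type, a complete derived invariant consists of three integers, a division algebra and an outer automorphism of this division algebra.
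\end{abstract}

\maketitle

\section{Introduction and the main results} \label{sect:intro}

We fix a perfect field $\Bbbk$ with an algebraic closure $\kk$, and we write $\ol{X} := X \otimes_\Bbbk \kk$. Algebras and their right modules are finite dimensional, and derived equivalences are linear over the base field.

Vossieck~\cite{Vossieck} introduced the following condition on an algebra $A$.
\begin{itemize}
\item[(V)] For every sequence $(h_i)_{i \in \bbZ}$ of integers there are, up to isomorphism, only finitely many $X \in \bD^b (\mod A)$ such that $\dim H^i (X) = h_i$ for all $i$.
\end{itemize}
Over a finite field this condition always holds. We therefore call $A$ \emph{derived discrete} if the $\kk$-algebra $\ol{A}$ satisfies~(V). For an infinite $\Bbbk$ this just means that $A$ satisfies~(V), as we show in Proposition~\ref{prop:base}.

Over an algebraically closed field the derived discrete algebras were determined by Vossieck, and their derived equivalence classes by Bobi\'nski, Gei\ss{} and Skowro\'nski~\cite{BGS}. Li~\cite{LiReal} obtained the classification up to Morita equivalence over the real numbers by studying complexifications. We are not aware of a classification over other fields, or of a derived equivalence classification over any field which is not algebraically closed. We solve both problems for all perfect fields.

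The answer involves the following construction. Let $\Lambda$ be a $\bbZ$-graded algebra, $D$ a division algebra and $\theta$ a $\Bbbk$-algebra automorphism of $D$. We denote by $\Lambda [D, \theta]$ the space $\Lambda \otimes_\Bbbk D$ with the multiplication
\begin{equation} \label{eq:twist}
(a \otimes d) (b \otimes d') := a b \otimes \theta^{|b|} (d) d',
\end{equation}
where $b$ is homogeneous of degree $|b|$. By a \emph{discrete pair} we mean a gentle one-cycle bound quiver $(Q, I)$ which violates the clock condition (see Section~\ref{sect:prelim}). Unless we say otherwise, $\Bbbk Q / I$ is graded by giving degree $1$ to one chosen arrow on the cycle and degree $0$ to all other arrows. The algebras $(\Bbbk Q / I) [D, \theta]$ are examples of the semilinear string algebras of~\cite{BTCB}.

\begin{theo} \label{theo:Morita}
A basic connected $\Bbbk$-algebra $A$ is derived discrete if and only if one of the following mutually exclusive conditions holds:
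\begin{enumerate}
\item \label{point:Dynkin}
$A$ is derived equivalent to a hereditary algebra of finite representation type;
\item \label{point:gentle}
$A \simeq (\Bbbk Q / I) [D, \theta]$ for a discrete pair $(Q, I)$, a division algebra $D$ and an automorphism $\theta$ of $D$.
\end{enumerate}
\end{theo}

For $1 \leq r \leq n$ and $m \geq 0$, let $\Lambda (r, n, m)$ be the $\Bbbk$-algebra given by the oriented cycle with arrows $\alpha_i \colon i \to i + 1$, $i \in \bbZ / n \bbZ$, the tail $-m \to \cdots \to -1 \to 0$, and the $r$ relations
\[
\alpha_{n - 1} \alpha_0, \quad \alpha_{n - 2} \alpha_{n - 1}, \quad \ldots, \quad \alpha_{n - r} \alpha_{n - r + 1}.
\]
Paths are composed from left to right. We say that $(D, \theta)$ and $(D', \theta')$ are \emph{equivalent} if there is a $\Bbbk$-algebra isomorphism $\psi \colon D \to D'$ such that $\psi \theta \psi^{-1}$ and $\theta'$ differ by an inner automorphism.

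\begin{theo} \label{theo:derived}
Every algebra in Theorem~\ref{theo:Morita}\eqref{point:gentle} is derived equivalent to an algebra of the form $\Lambda (r, n, m) [D, \theta]$. The algebras $\Lambda (r, n, m) [D, \theta]$ and $\Lambda (r', n', m') [D', \theta']$ are derived equivalent if and only if $(r, n, m) = (r', n', m')$ and $(D, \theta)$ is equivalent to $(D', \theta')$.
\end{theo}

In particular, derived equivalences distinguish $\theta$ from $\theta^{-1}$. The theorems of Wedderburn, Frobenius and Skolem--Noether give the following special cases.

\begin{coro}
Over a finite field, the derived equivalence classes of connected derived discrete algebras which are not of type~\eqref{point:Dynkin} are indexed by the tuples $(r, n, m, e, s)$ with $e \geq 1$ and $s \in \bbZ / e \bbZ$. Over $\mathbb{R}$ there are exactly four such classes for each triple $(r, n, m)$. They correspond to $(\mathbb{R}, \Id)$, $(\mathbb{C}, \Id)$, $(\mathbb{H}, \Id)$, and $\mathbb{C}$ with the complex conjugation.
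\end{coro}

We do not classify the algebras satisfying~(V) over an imperfect field $F$. For every such field the list in Theorem~\ref{theo:Morita} is incomplete. Indeed, let $p$ be the characteristic, $a \in F \setminus F^p$ and $A := F [x] / ((x^p - a)^2)$. By Cohen's structure theorem $A$ is isomorphic, as a ring, to the dual numbers over $F (a^{1/p})$. Hence it satisfies~(V) and has infinite global dimension. However, $a$ has no $p$-th root in $A$, so $A \to A / \rad A$ has no $F$-algebra section, and $A$ is not of type~\eqref{point:gentle}.

Section~\ref{sect:prelim} recalls the results over $\kk$ and contains three lemmas on discrete pairs. In Section~\ref{sect:base} we compare condition~(V) for $A$ and $\ol{A}$. Theorems~\ref{theo:Morita} and~\ref{theo:derived} are proved in Sections~\ref{sect:Morita} and~\ref{sect:derived}, respectively.

\section{Preliminaries} \label{sect:prelim}

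\subsection{Known results}

Let $Q$ be a finite quiver and $I$ a set of paths of length two, called \emph{relations}, such that $\Bbbk Q / I$ is finite dimensional. The pair $(Q, I)$ is \emph{gentle} if the following conditions hold.
\begin{itemize}
\item At most two arrows start, and at most two arrows end, at each vertex.
\item For each arrow $\alpha$, at most one path $\alpha \beta$ belongs to $I$ and at most one does not. The same is true for the paths $\beta \alpha$.
\end{itemize}
The pair is \emph{one-cycle} if $Q$ is connected and has as many arrows as vertices. The underlying graph then contains a unique cycle. The \emph{clock condition} says that this cycle contains as many clockwise relations as anticlockwise ones. A discrete pair has no two arrows with the same source and the same target, since they would form a cycle without relations.

We use the following results of~\cite[Theorem~2.1]{Vossieck} and~\cite[Theorem~A]{BGS}.

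\begin{theo} \label{theo:closed}
A basic connected $\kk$-algebra satisfies~{\rm (V)} if and only if it is derived equivalent to the path algebra of a Dynkin quiver or is isomorphic to $\kk Q / I$ for a discrete pair $(Q, I)$. In the second case it is derived equivalent to $\ol{\Lambda (r, n, m)}$ for a unique triple $(r, n, m)$.
\end{theo}

Let $(Q, I)$ be a discrete pair and $\omega$ a walk in $Q$ without backtracking, possibly of length zero. Cut $\omega$ wherever it changes direction and in the middle of each relation or inverse relation. The pieces are nonzero paths and their inverses. The \emph{string complex} $X_\omega$ has one indecomposable projective summand $P_v$ for each cut point or end point $v$ of $\omega$. A piece given by a path $p$ from $v$ to $v'$ contributes the component $P_{v'} \to P_v$ of the differential given by multiplication by $p$.

By~\cite[Theorem~3]{BM}, the indecomposable perfect complexes over $\kk Q / I$ are precisely the shifts of the string complexes. Band complexes do not occur, because a full turn around the cycle changes the cohomological degree by the difference of the two numbers in the clock condition. This also shows that there are infinitely many indecomposable complexes up to shift, so the two cases of Theorem~\ref{theo:closed} exclude each other.

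The complex $X_\omega$ is defined over $\Bbbk$. Since its summands are arranged along a line, it lifts to a complex of graded modules for any choice of degrees of the arrows.

\subsection{Three lemmas}

\begin{lemm} \label{lemm:rigid}
An automorphism of a discrete pair which fixes a vertex is the identity.
\end{lemm}

\begin{proof}
Such an automorphism $g$ preserves the cycle and fixes the vertex of the cycle nearest to the given one. Hence it either fixes the cycle pointwise or reflects it. A reflection would exchange the clockwise and the anticlockwise relations, which is impossible. Thus $g$ fixes an arrow.

Suppose that $g$ fixes an arrow $\alpha$ ending at $v$. It then fixes the other arrow ending at $v$, if there is one. If two arrows start at $v$, then exactly one of them forms a relation with $\alpha$, so $g$ fixes both. The dual argument applies at the source of $\alpha$, and the claim follows since $Q$ is connected.
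\end{proof}

We call a relation $\delta \alpha$ \emph{exceptional} if the cycle is oriented and contains exactly one relation, $\delta \alpha$ has the same middle vertex as this relation, and neither $\delta$ nor $\alpha$ lies on the cycle. The algebras $\Lambda (r, n, m)$ have no exceptional relation. By a \emph{lift} of an arrow $\alpha$ we mean the sum of $\alpha$ and a linear combination of longer paths with the same source and target.

\begin{lemm} \label{lemm:lifts}
Let $(Q, I)$ be a discrete pair, and choose a lift $\alpha' \in \kk Q / I$ of each arrow $\alpha$.
\begin{enumerate}
\item
If $\alpha \beta \in I$ is not exceptional, then $\alpha' \beta' = 0$.
\item
If $\delta \alpha$ is exceptional and $\alpha \colon v \to v'$, then the right annihilator of $\delta'$ in $e_v (\kk Q / I) e_{v'}$ is spanned by a lift of $\alpha$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $p$ be a nonzero path of length at least two with the same source and target as an arrow $\alpha$. If $p$ does not contain $\alpha$, then $p$ and $\alpha$ form a cycle without relations, contrary to our assumption. Hence $p$ contains a closed path $c$ at an end point $v$ of $\alpha$. It follows that the cycle is oriented, its only relation has middle vertex $v$, and $c$ goes once around it. Moreover, $\alpha$ is not on the cycle, as otherwise $p$ would contain this relation.

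Consequently at most two arrows have nontrivial lifts: an arrow $\alpha$ starting at $v$, with $\alpha' = \alpha + \lambda c \alpha$, and an arrow $\delta$ ending at $v$, with $\delta' = \delta + \mu \delta c$. Relations beginning with $\alpha$ or ending with $\delta$ obviously persist. The two arrows of the cycle at $v$ form a relation with each other, so the only other relation which can involve $\alpha$ or $\delta$ is $\delta \alpha$. Finally, the space in~(2) has the basis $\alpha$, $c \alpha$, and
\[
\delta' (x \alpha + y c \alpha) = (\mu x + y) \, \delta c \alpha, \qquad \text{where } \delta c \alpha \neq 0. \qedhere
\]
\end{proof}

\begin{lemm} \label{lemm:recognition}
Let $(Q, I)$ be a discrete pair and $\gamma$ an arrow on the cycle. Suppose that an algebra $A$ is generated by a subalgebra $\prod_{i \in Q_0} D_i$, where the $D_i$ are division algebras, and by elements $w_\alpha \in e_i A e_j$, one for each arrow $\alpha \colon i \to j$. Suppose also that
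\[
D_i w_\alpha = w_\alpha D_j \neq 0, \qquad w_\alpha w_\beta = 0 \text{ for } \alpha \beta \in I, \qquad \dim A = \dim D_i \cdot \dim (\Bbbk Q / I).
\]
Define isomorphisms $\varphi_\alpha \colon D_i \to D_j$ by $d w_\alpha = w_\alpha \varphi_\alpha (d)$. Then $A \simeq (\Bbbk Q / I) [D, \theta]$, where $\gamma$ is the arrow of degree $1$, $D$ is the division algebra at its source, and $\theta$ is the composition of the maps $\varphi_\alpha^{\pm 1}$ around the cycle in the direction of $\gamma$.
\end{lemm}

\begin{proof}
The arrows other than $\gamma$ form a spanning tree. Identify all the $D_i$ with $D$ along this tree. Then $\varphi_\alpha = \Id$ for $\alpha \neq \gamma$, and $\varphi_\gamma = \theta$. The assignment $\alpha \mapsto w_\alpha$ therefore defines a surjective homomorphism $(\Bbbk Q / I) [D, \theta] \to A$, and the two algebras have the same dimension.
\end{proof}

A discrete pair can be recovered from its algebra. Let $J$ be the radical. There is an arrow $i \to j$ if and only if $e_i (J / J^2) e_j \neq 0$, and two arrows form a relation if and only if the product of the corresponding bimodules vanishes in $J^2 / J^3$. Now let $\Gamma$ be a graded algebra with $\Gamma / \rad \Gamma \simeq \Bbbk^N$. Its radical is a graded ideal, and $\rad^j (\Gamma [D, \theta]) = \rad^j \Gamma \otimes D$. Hence this recipe gives the same result for $\Gamma$, $\ol{\Gamma}$ and $\Gamma [D, \theta]$.

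\section{Change of the base field} \label{sect:base}

\begin{prop} \label{prop:base}
If $\Bbbk$ is infinite, then $A$ satisfies~{\rm (V)} if and only if $\ol{A}$ does.
\end{prop}

\begin{proof}
Let $X, Y \in \bD^b (\mod A)$. The isomorphisms form a Zariski open subset of $\Hom (\ol{X}, \ol{Y}) = \ol{\Hom (X, Y)}$, and this subset has a $\Bbbk$-rational point whenever it is nonempty. Thus $\ol{X} \simeq \ol{Y}$ implies $X \simeq Y$, and~(V) descends from $\ol{A}$ to $A$.

Assume now that infinitely many pairwise nonisomorphic objects of $\bD^b (\mod \ol{A})$ have the same cohomology dimensions, concentrated in degrees from $a$ to $b$. Each of them is determined by the part of its minimal projective resolution in degrees from $a - 1$ to $b$, and the terms of this part have bounded dimension. So there is a graded projective module $P$ such that the affine variety $Z$ of radical differentials on $P$ has infinitely many orbits under the connected group of graded automorphisms of $P$. Distinct orbits give nonisomorphic objects of the derived category.

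By noetherian induction, some irreducible closed invariant subset $Z_0 \subseteq Z$ has no dense orbit. Choose points $z$ and $z'$ in two different orbits of maximal dimension in $Z_0$, and an irreducible closed curve $C \subseteq Z_0$ through them. If $C$ met an orbit in an infinite set, then $z$ and $z'$ would lie in the closure of this orbit, hence in the orbit itself. Therefore $C$ meets every orbit in a finite set.

The module $P$, the curve $C$ and a finite morphism from $C$ onto the affine line are defined over a finite extension of $\Bbbk$. The fibres over the rational points of the line provide infinitely many points $y \in C$ defined over extensions $\Bbbk_y$ of bounded degree over $\Bbbk$. Let $Y_y$ be the corresponding complex over $A \otimes_\Bbbk \Bbbk_y$, viewed as a complex of $A$-modules. These complexes have bounded dimension. As $\Bbbk_y$ is separable over $\Bbbk$, the complex given by $y$ is a direct summand of $\ol{Y_y}$. By the Krull--Schmidt property the $Y_y$ fall into infinitely many isomorphism classes, so $A$ does not satisfy~(V).
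\end{proof}

\section{Proof of Theorem~\ref{theo:Morita}} \label{sect:Morita}

Since $\Bbbk$ is perfect, extension of scalars to an algebraic extension of $\Bbbk$ commutes with taking the radical. It also preserves and reflects the global dimension and the finite representation type~\cite{JL}.

\subsection{Sufficiency} \label{subsect:sufficiency}

If $A$ is derived equivalent to a hereditary algebra $H$ of finite representation type, then $\ol{A}$ is derived equivalent to $\ol{H}$. Thus $\ol{A}$ satisfies~(V) and has only finitely many indecomposable complexes up to shift.

Let $A = (\Bbbk Q / I) [D, \theta]$, and let $\gamma$ be the arrow of degree $1$. The algebra $\ol{D}$ is a product of matrix algebras indexed by a finite set $\mathcal{X}$, which is permuted by $\theta$. Choose a primitive idempotent $f_x$ in the factor $x \in \mathcal{X}$, and put $f := \sum_x f_x$. There is a unit $u \in \ol{D}$ such that $\theta (f_x) = u f_{\theta x} u^{-1}$ for all $x$. Then
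\[
f_x (\gamma u) = (\gamma u) f_{\theta x} \qquad \text{and} \qquad f_x \alpha = \alpha f_x \quad \text{for } \alpha \neq \gamma.
\]
Let $(\widetilde{Q}, \widetilde{I})$ be the covering of $(Q, I)$ with vertex set $Q_0 \times \mathcal{X}$ in which $\gamma$ leads from the sheet $x$ to the sheet $\theta x$ and the other arrows preserve the sheets. The above elements define a homomorphism $\kk \widetilde{Q} / \widetilde{I} \to f \ol{A} f$. It sends the nonzero paths to a basis, because $f_x \ol{D} f_y$ is one-dimensional for $x = y$ and zero otherwise. Hence it is an isomorphism.

In a connected covering of degree $e$, the numbers of clockwise and anticlockwise relations on the cycle are both multiplied by $e$. So each component of $(\widetilde{Q}, \widetilde{I})$ is a discrete pair. By Theorem~\ref{theo:closed} the algebra $A$ is derived discrete, and it is not of type~\eqref{point:Dynkin}.

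\subsection{Necessity in the Dynkin case}

Let $A$ be basic, connected and derived discrete, and let $G$ be the Galois group of $\kk$ over $\Bbbk$. This group permutes the blocks of $\ol{A}$ transitively. The blocks are thus isomorphic as rings, so all of them fall under the same case of Theorem~\ref{theo:closed}.

Suppose that they are of Dynkin type. A tilting complex over $\ol{A}$ with hereditary endomorphism algebra is defined over a finite extension $\Bbbk'$ of $\Bbbk$. Hence $A \otimes_\Bbbk \Bbbk'$ is derived equivalent to a hereditary algebra. Li~\cite{LiPiecewise} has shown that this property descends along finite separable field extensions, so $A$ is derived equivalent to a hereditary algebra $H$. The algebra $\ol{H}$ has finite representation type, and therefore so does $H$.

\subsection{Necessity in the gentle case}

Suppose now that $\ol{A}$ is Morita equivalent to $\kk \widetilde{Q} / \widetilde{I}$, where every component of $(\widetilde{Q}, \widetilde{I})$ is a discrete pair. Put $J := \rad A$. We proceed in three steps.

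$\mathbf{1}^\circ$. \emph{The bound quiver.} The description at the end of Section~\ref{sect:prelim}, applied to the central primitive idempotents of $\ol{A} / \ol{J}$, shows that $G$ acts on $(\widetilde{Q}, \widetilde{I})$. By Lemma~\ref{lemm:rigid}, all the vertices and arrows of one component have the same stabilizer. Consequently all orbits have the same cardinality $e$, and the projection onto the orbit pair $(Q, I) := (\widetilde{Q}, \widetilde{I}) / G$ is a covering.

It follows that $(Q, I)$ is gentle and connected, and has as many arrows as vertices. It violates the clock condition since its coverings do. Thus it is a discrete pair.

$\mathbf{2}^\circ$. \emph{The bimodules.} We have $A / J = \prod_{i \in Q_0} D_i$, where $D_i$ is a division algebra and $\ol{D_i}$ is a product of $e$ copies of a matrix algebra, say of size $n_i$. For an arrow $\alpha \colon i \to j$ of $Q$ put $V_\alpha := e_i (J / J^2) e_j$. The bimodule $\ol{V_\alpha}$ has one simple summand for each arrow in the orbit $\alpha$, so $\dim V_\alpha = e n_i n_j$.

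Since $V_\alpha$ is a vector space over both $D_i$ and $D_j$, this dimension is divisible by $e n_i^2$ and by $e n_j^2$. Hence $n_i = n_j$, and $V_\alpha$ is one-dimensional on each side. Counting paths in $\widetilde{Q}$ we also get
\[
\dim A = n_i^2 \cdot \dim (\kk \widetilde{Q} / \widetilde{I}) = \dim D_i \cdot \dim (\Bbbk Q / I).
\]

$\mathbf{3}^\circ$. \emph{The relations.} By the Wedderburn--Malcev theorem we may write $A = S \oplus J$, where $S \simeq A / J$ is a subalgebra. As $S$ is separable, $J^2$ has a complement $W = \bigoplus_\alpha W_\alpha$ in the $S$-bimodule $J$, with $W_\alpha \simeq V_\alpha$.

Choose a primitive idempotent in each simple factor of $\ol{S}$, and let $f$ be their sum. We may identify $f \ol{A} f$ with $\kk \widetilde{Q} / \widetilde{I}$ in such a way that these idempotents become the trivial paths. Then $f \ol{W} f$ is spanned by lifts of the arrows of $\widetilde{Q}$. By Lemma~\ref{lemm:lifts}(1), $W_\alpha W_\beta = 0$ for all $\alpha \beta \in I$, except possibly for the image $\delta \alpha$ of an exceptional relation.

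If there is an exceptional relation, then its middle vertex is fixed by every automorphism of its component. In this case each component maps isomorphically onto $(Q, I)$. Writing $\alpha \colon v \to v'$, we replace $W_\alpha$ by the $S$-bimodule
\[
\{ x \in e_v J e_{v'} : W_\delta \, x = 0 \}.
\]
Taking this annihilator commutes with extension of scalars, so by Lemma~\ref{lemm:lifts}(2) it maps isomorphically onto $V_\alpha$. After this change all the relations hold.

It remains to choose nonzero elements $w_\alpha \in W_\alpha$ and apply Lemma~\ref{lemm:recognition}. \qed

\section{Proof of Theorem~\ref{theo:derived}} \label{sect:derived}

In this section $(Q, I)$ is a discrete pair, $\Lambda := \Bbbk Q / I$ and $B := \Lambda [D, \theta]$. By a \emph{graded complex} we mean a bounded complex of finitely generated graded projective modules with differentials of degree zero. Morphism spaces are taken in the ungraded homotopy category; between graded complexes they carry a natural grading.

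\subsection{Induced complexes}

For a graded complex $X$ over $\Lambda$ we identify $X \otimes_\Lambda B$ with $X \otimes_\Bbbk D$. The action of $B$ is then given by formula~\eqref{eq:twist}.

\begin{lemm} \label{lemm:induction}
Let $X$ and $X'$ be graded complexes over $\Lambda$.
\begin{enumerate}
\item
$\Hom (X \otimes D, X' \otimes D) \simeq \Hom (X, X') \otimes D$ and $\End (X \otimes D) \simeq \End (X) [D, \theta]$.
\item
$X$ is a tilting complex if and only if $X \otimes D$ is a tilting complex.
\end{enumerate}
\end{lemm}

\begin{proof}
(1)~For a homogeneous map $g$ of graded projective modules and $c \in D$, define
\[
(g \otimes c) (p \otimes d) := g (p) \otimes \theta^{|p|} (c) d.
\]
This map is $B$-linear. We obtain the required isomorphism for free modules of rank one, and hence for all graded projective modules. Composition is given by~\eqref{eq:twist}. As the differentials have degree zero, the complex of homomorphisms from $X \otimes D$ to $X' \otimes D$ is the tensor product with $D$ of the one from $X$ to $X'$.

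(2)~In view of~(1) only the generation condition has to be checked. If $\Lambda$ lies in the thick subcategory generated by $X$, then $B$ lies in the one generated by $X \otimes D$. For the converse we restrict scalars to $\Lambda$. The map $p \otimes d \mapsto p \otimes \theta^{-|p|} (d)$ identifies the restriction of $X \otimes D$ with a direct sum of copies of $X$, and the restriction of $B$ with a free module.
\end{proof}

\begin{lemm} \label{lemm:strings}
Up to shift, every indecomposable perfect complex $Y$ over $B$ is isomorphic to $X_\omega \otimes D$ for a string complex $X_\omega$ over $\Lambda$.
\end{lemm}

\begin{proof}
We use the notation of subsection~\ref{subsect:sufficiency}. After a shift, an indecomposable direct summand of $\ol{Y}$ corresponds to the string complex of a walk in $\widetilde{Q}$. Let $\omega$ be the image of this walk in $Q$, and put $X := X_\omega$.

The idempotent $\Id \otimes f_x$ cuts out a direct summand of $\ol{X \otimes D}$. A term $P_v$ of $X$ generated in degree $j$ contributes to it the indecomposable projective at the vertex $(v, \theta^j x)$. The components of its differential are nonzero multiples of the lifted paths. This summand is therefore the string complex of a lift of $\omega$, and every lift arises for some $x$. Thus $\ol{Y}$ and $\ol{X \otimes D}$ have a common nonzero summand.

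It follows that some composition $Y \to X \otimes D \to Y$ lies outside the radical of $\End (Y)$, so $Y$ is a direct summand of $X \otimes D$. Since $\ol{X}$ is indecomposable, $\End (X) / \rad \End (X) = \Bbbk$. Hence $\End (X) [D, \theta]$ is local and $Y \simeq X \otimes D$.
\end{proof}

\subsection{The degree of the cycle}

\begin{lemm} \label{lemm:degree}
Let $T$ be a basic tilting complex over $\Lambda$ which is a direct sum of shifts of graded string complexes, and put $\Gamma := \End (T)$. Assume that $\ol{\Gamma} \simeq \ol{\Lambda (r, n, m)}$.
\begin{enumerate}
\item
There is an integer $w$ such that $\Gamma [D, \theta] \simeq \Lambda (r, n, m) [D, \theta^w]$.
\item
If $\Lambda = \Lambda (r, n, m)$, then one can take $w = 1$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1)~The summands of $T$ give idempotents of degree zero in $\Gamma$, and $\Gamma / \rad \Gamma$ is a product of copies of $\Bbbk$. Choose homogeneous elements of $\rad \Gamma$ representing the arrows. There is no exceptional relation, so by Lemma~\ref{lemm:lifts} these elements satisfy the relations of $\Lambda (r, n, m)$. Comparing dimensions, we see that $\Gamma$ is the algebra $\Lambda (r, n, m)$ with some degrees attached to the arrows. Let $w$ be the sum of the degrees of the arrows on the cycle. Lemma~\ref{lemm:recognition} gives the claim.

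(2)~We show that this integer $w$ equals $1$, and for this we may assume $\Bbbk = \kk$. The \emph{support} of a graded complex $X$ is the set of $(i, j) \in \bbZ^2$ such that $X^i$ has a direct summand generated in degree $j$.

A walk without backtracking in the quiver of $\Lambda (r, n, m)$ runs around the cycle in a fixed direction, apart from at most $2 m$ steps in the tail. Each full turn is cut into $r$ pieces and contains the arrow of degree $1$ once. Hence the support of any graded string complex over $\Lambda$ lies within a uniformly bounded distance of some line with direction $(-r, 1)$.

Denote by $\langle j \rangle$ the shift of the internal grading. The complexes $T \langle j \rangle$, $j \in \bbZ$, form a tilting subcategory of the homotopy category of graded complexes over $\Lambda$. By~\cite[Section~9]{Keller} there is a triangle equivalence $F$ from the corresponding category for $\Gamma$ to this category, such that $F (\Gamma \langle j \rangle) \simeq T \langle j \rangle$.

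For $l \geq 1$, let $X_l$ be the graded string complex over $\Gamma$ which goes $l$ times around the cycle, starting at the vertex $0$. We normalize it so that its rightmost term sits at $(0, 0)$. Its leftmost term is then $P_0$, placed at $(-l r, l w)$. The complex $X_l$ has nonzero cohomology in bidegree $(0, 0)$. Since $\alpha_{n - 1} \alpha_0 = 0$, it also has nonzero cohomology in bidegree $(-l r, l w + |\alpha_0|)$.

The graded complex $F (X_l)$ is indecomposable. A finite dimensional $\bbZ$-graded algebra whose degree zero part is local is itself local, and gradings of an indecomposable object are unique up to shift~\cite{GG}. So we may take $F (X_l)$ to be a shifted graded string complex.

The cohomology of $X_l$ is computed by the graded morphisms from shifts of $T$ to $F (X_l)$. It is therefore concentrated within a distance, bounded independently of $l$, of the support of $F (X_l)$. Thus $(0, 0)$ and $(-l r, l w + |\alpha_0|)$ both lie within a bounded distance of a line with direction $(-r, 1)$. Letting $l$ grow, we get $w = 1$.
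\end{proof}

\subsection{Existence of the normal form}

By Theorem~\ref{theo:closed} and Rickard's theorem~\cite{Rickard}, there is a basic tilting complex over $\ol{\Lambda}$ with endomorphism algebra $\ol{\Lambda (r, n, m)}$, for some triple $(r, n, m)$. Its indecomposable summands are shifts of string complexes. Hence it has the form $\ol{T}$, where $T$ is a direct sum of shifts of graded string complexes over $\Lambda$.

The complex $T$ has no self-extensions of nonzero degree. It generates, because a complex right orthogonal to all its shifts becomes zero over $\kk$. By Lemmas~\ref{lemm:induction} and~\ref{lemm:degree}(1), $B$ is derived equivalent to
\[
\End (T) [D, \theta] \simeq \Lambda (r, n, m) [D, \theta^w].
\]

\subsection{Uniqueness of the normal form}

Let $\Lambda = \Lambda (r, n, m)$ and $B' := \Lambda (r', n', m') [D', \theta']$. Assume first that the triples agree and the pairs $(D, \theta)$ and $(D', \theta')$ are equivalent. Multiplying the arrow of degree $1$ by a suitable unit of $D$ and applying Lemma~\ref{lemm:recognition}, we obtain $B \simeq B'$.

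Conversely, assume that $B$ and $B'$ are derived equivalent. Then $B'$ is the endomorphism algebra of a basic tilting complex over $B$. By Lemmas~\ref{lemm:strings} and~\ref{lemm:induction} this complex is $T \otimes D$, where $T$ is a basic tilting complex over $\Lambda$ and a direct sum of shifts of graded string complexes. Moreover, $B' \simeq \Gamma [D, \theta]$ for $\Gamma := \End (T)$.

The algebra $\ol{\Gamma}$ is basic and derived equivalent to $\ol{\Lambda}$, so by Theorem~\ref{theo:closed} it is given by a discrete pair. As observed at the end of Section~\ref{sect:prelim}, this pair can be read off from $\Gamma [D, \theta] \simeq B'$. Thus $\ol{\Gamma} \simeq \ol{\Lambda (r', n', m')}$, and Theorem~\ref{theo:closed} gives $(r', n', m') = (r, n, m)$. Now Lemma~\ref{lemm:degree}(2) yields $B' \simeq B$.

Finally, let $J := \rad B$, and form the tensor product of the $n$ bimodules $e_i (J / J^2) e_{i + 1}$ around the oriented cycle, starting at any of its vertices. The result is a $D$-bimodule generated by one element $x$ with $d x = x \theta (d)$ for all $d \in D$. Changing the generator changes $\theta$ by an inner automorphism. Hence the isomorphism class of $B$ determines $(D, \theta)$ up to equivalence, and so $(D, \theta)$ and $(D', \theta')$ are equivalent. \qed

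\end{document}
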